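\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\m}{{\bf m}}
\newcommand{\z}{{\bf z}}
\newcommand{\tb}{{\bf t}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Poly}{\mathrm{Poly}}
\DeclareMathOperator{\Res}{Res}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newenvironment{pf}{\noindent{\bf Proof:}\quad}%
{\hfill$\triangleleft$\par\medskip}

\begin{document}

\title[Counting rational functions by inclusion--exclusion]
{Rational functions with prescribed critical points,
counted by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two rational functions lie in one class if they differ by a M\"obius
transformation of the target. Scherbak expressed the number of classes of
degree $d$ with $n$ generic critical points of given multiplicities as an
alternating sum of binomial coefficients. We give a short proof, in which each
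binomial coefficient counts a set of polynomial solutions of Fuchsian equations
and the alternating sum is the inclusion--exclusion formula for these sets.
Apart from residues, the only tools are B\'ezout's theorem and Sard's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ and $f$ be coprime complex polynomials in $x$. The rational function
$R=g/f$ has {\it degree} $\max(\deg g,\deg f)$. Its finite {\it critical
points}, with their multiplicities, are the roots of the {\it Wronskian}
$g'f-gf'=f^2R'$. The {\it class} of $R$ is its orbit under M\"obius
transformations of the target.

Fix positive integers $\m=(m_1,\dots,m_n)$ and distinct complex numbers
$\z=(z_1,\dots,z_n)$, and put
$$
W(x)=\prod_{j=1}^n(x-z_j)^{m_j},\qquad M=\deg W=m_1+\dots+m_n .
$$
A class is {\it of type} $(d,n;\m;\z)$ if its members have degree $d$ and their
Wronskians are nonzero multiples of $W$. This requires $M\leq 2d-2$. The number
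of such classes was determined by I.~Scherbak \cite{S} for {\it generic} $\z$,
that is, for all $\z$ outside a proper algebraic subset of $\C^n$.

\bigskip\noindent{\bf Theorem.}\quad
{\it Let $n\geq2$ and $d,m_1,\dots,m_n$ be positive integers with
$M\leq 2d-2$. For generic $\z$, the number of classes of type $(d,n;\m;\z)$
equals
\begin{equation}\label{main}
\sharp(d,n;\m)=\sum_{q=1}^n(-1)^{n-q}\sum_{1\leq i_1<\dots<i_q\leq n}
\binom{m_{i_1}+\dots+m_{i_q}+q-d-1}{n-2},
\end{equation}
where $\binom ab=0$ for $a<b$. Moreover, each of these classes contains a
function $g/f$ such that $\deg f<\deg g$ and neither $f$ nor $g$ has a multiple
root.}

\bigskip\noindent{\bf Remarks:}
\begin{itemize}
\item
The requirement $\deg f<\deg g$ makes the last assertion the nondegeneracy
statement proved in \cite{S}. The inequality $M\leq 2d-2$ is a standing
assumption of the proof in \cite{S}; it cannot be dropped, see Sec.~\ref{s52}.
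\item
The case $M=n=2d-2$ is due to L.~Goldberg \cite{G}. The proof in \cite{S}
matches an upper bound from the Schubert calculus with a lower bound from the
Bethe ansatz \cite{RV}, and evaluates both through $sl_2$ representations.
\item
Other proofs rest on transversality of Schubert varieties and degenerations of
linear series \cite{EH,O1}, on the nets of real rational functions \cite{EGSV},
or on the Bethe algebra \cite{MTV}. They give an intersection number, a
recursion or a multiplicity, which must then be converted into (\ref{main}).
The closest predecessor of our argument is that of Scherbak and Varchenko
\cite{SV}; we compare the two in Sec.~\ref{s53}.
\end{itemize}

\medskip
We obtain (\ref{main}) directly, with no Schubert calculus, representation
theory or degeneration. Put
$$
k=M+1-d,\qquad F(x)=\prod_{j=1}^n(x-z_j),\qquad G=-FW'/W .
$$
Then $G$ is a polynomial, and the assumption $M\leq 2d-2$ says that $k<d$.
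A monic polynomial $f$ of degree $k$ is a {\it Stieltjes polynomial} if
\begin{equation}\label{FE}
Ff''+Gf'+Hf=0
\end{equation}
for some polynomial $H$. For $I\subset\{1,\dots,n\}$, let $\St_I$ be the set of
Stieltjes polynomials vanishing at $z_j$ for all $j\in I$, and put
$$
P_I(x)=\prod_{j\in I}(x-z_j)^{m_j+1},\qquad k_I=k-\deg P_I .
$$
There are three steps.

\bigskip\noindent\underline{{\it STEP 1.}}\quad
Each class of type $(d,n;\m;\z)$ contains a function $g/f$ with $f$ monic of
degree $k$ and $\deg g=d$. The denominator $f$ identifies the classes with the
Stieltjes polynomials for which all residues of $W/f^2$ vanish
(Sec.~\ref{S2}).

\bigskip\noindent\underline{{\it STEP 2.}}\quad
For generic $\z$, these are exactly the Stieltjes polynomials with no root among
$z_1,\dots,z_n$, and their roots are simple (Sec.~\ref{S3}).

\bigskip\noindent\underline{{\it STEP 3.}}\quad
For generic $\z$ and every $I$ we have (Sec.~\ref{S4})
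\begin{equation}\label{count}
|\St_I|=\binom{k_I+n-2}{n-2}.
\end{equation}

\bigskip
By inclusion--exclusion, the number of classes is therefore
\begin{equation}\label{sieve}
\sum_I(-1)^{|I|}\,|\St_I|=\sum_I(-1)^{|I|}\binom{k_I+n-2}{n-2}.
\end{equation}
If $\{i_1,\dots,i_q\}$ is the complement of $I$, then
$k_I+n-2=m_{i_1}+\dots+m_{i_q}+q-d-1$. The term with $q=0$ vanishes, and we get
(\ref{main}). Finally, $f$ has simple roots by Step~2, and $g-cf$ has simple
roots whenever $c\in\C$ is not a critical value of $g/f$. Thus the three steps
prove the theorem.

\section{Rational functions and Stieltjes polynomials}\label{S2}

\subsection{The roots of a Stieltjes polynomial}
To a nonzero polynomial $f$ we attach two rational functions,
$$
\omega_f=\frac W{f^2},\qquad Q_f=\frac{f''}f-\frac{W'}W\cdot\frac{f'}f .
$$
Equation (\ref{FE}) reads $FQ_f=-H$. If $t$ is a simple root of $f$ and
$W(t)\neq0$, then Taylor expansion at $t$ gives
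\begin{equation}\label{res}
\Res_t\omega_f=\frac{W'(t)f'(t)-W(t)f''(t)}{f'(t)^3}
=-\frac{W(t)}{f'(t)^2}\,\Res_tQ_f .
\end{equation}

\begin{prop}\label{p1}
A monic polynomial $f$ of degree $k$ is a Stieltjes polynomial if and only if,
for some $I$,
\begin{equation}\label{form}
f=P_I(x)\prod_{i=1}^{k_I}(x-t_i),\qquad
z_1,\dots,z_n,t_1,\dots,t_{k_I}\ \text{ pairwise distinct},
\end{equation}
and $\Res_{t_i}\omega_f=0$ for all $i$. In particular, $\St_I$ consists of the
Stieltjes polynomials divisible by $P_I$.
\end{prop}

\begin{pf}
We must decide when $FQ_f$ is regular at every root $\xi$ of $f$. Let
$\mu\geq1$ and $m\geq0$ be the orders of $f$ and $W$ at $\xi$. Then
$$
Q_f=\frac{\mu(\mu-1-m)}{(x-\xi)^2}+O\Big(\frac1{x-\xi}\Big).
$$
As $F$ has simple roots, the condition $\mu=m+1$ is necessary, and it is
sufficient if $\xi$ is one of the $z_j$. At any other root it says that $\mu=1$,
and we need in addition $\Res_\xi Q_f=0$. By (\ref{res}), this means
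$\Res_\xi\omega_f=0$.
\end{pf}

\subsection{The proof of Step 1}
The members of the class of $g/f$ are the ratios formed from the bases of the
plane spanned by $g$ and $f$. For a class of degree $d$, this plane contains
exactly one monic polynomial of degree less than $d$. Call it the
{\it denominator} of the class.

\begin{prop}\label{p2}
Taking the denominator is a bijection from the classes of type $(d,n;\m;\z)$
onto the Stieltjes polynomials $f$ for which all residues of $\omega_f$ vanish.
\end{prop}

\begin{pf}
Let $f$ be the denominator of such a class, and let $g$ be an element of degree
$d$ in its plane. The Wronskian has degree $d+\deg f-1$, so $\deg f=k$. Scale
$g$ so that $(g/f)'=\omega_f$. We see that the residues of $\omega_f$ vanish and
that $f$ determines the class. At a root of $f$ of multiplicity $\mu$, the
function $(g/f)'$ has a pole of order $\mu+1$, so $W$ has order $\mu-1$ there.
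Hence $f$ has the form (\ref{form}), and it is a Stieltjes polynomial by
Proposition~\ref{p1}.

Conversely, let $f$ be a Stieltjes polynomial such that the residues of
$\omega_f$ vanish. Then $\omega_f=R'$ with $R$ rational. By (\ref{form}),
$\omega_f$ has a pole of order $\mu+1$ at each root of $f$ of multiplicity
$\mu$. Thus $R=g/f$ with $g$ a polynomial coprime to $f$, and $g'f-gf'=W$. Since
$\omega_f\sim x^{d-k-1}$ at infinity and $d>k$, we have $\deg g=d$.
\end{pf}

\section{Residues in general position}\label{S3}

\subsection{Independence of residues}

\begin{prop}\label{p3}
Let $e_1,\dots,e_N$ be nonzero integers with sum $E\geq0$, and let
$\omega=\prod_\nu(x-p_\nu)^{e_\nu}$ with pairwise distinct $p_\nu\in\C$. Regard
the residues of $\omega$ at its finite poles as functions of $(p_1,\dots,p_N)$.
Then their differentials are linearly independent at every point.
\end{prop}

\begin{pf}
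Let $N_+$ of the exponents be positive and $N_-$ negative. The derivatives
$\partial\omega/\partial p_\nu=-e_\nu\,\omega/(x-p_\nu)$ span an $N$-dimensional
space $U$. A residue is a contour integral, so it commutes with
$\partial/\partial p_\nu$. We must therefore show that the map $U\to\C^{N_-}$
given by the residues is onto, that is, that its kernel has dimension at most
$N_+$.

The elements of the kernel have rational primitives. These primitives form a
vector space $K$ whose dimension exceeds that of the kernel by one. Suppose that
$\rho\in K$ vanishes at the $N_+$ finite zeros of $\omega$. At each $p_\nu$ the
order of $\rho'$ is at least $e_\nu-1$, so the order of $\rho$ is at least
$e_\nu$; and $\rho$ is regular elsewhere in $\C$. At infinity
$\rho'=O(x^{E-1})$, so $\rho=O(x^E)$, because $\rho$ is rational and $E\geq0$.
Thus $\rho/\omega$ is a bounded entire function, hence a constant. So $N_+$
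linear conditions cut $K$ down to dimension at most one, and
$\dim K\leq N_++1$.
\end{pf}

\subsection{The proof of Step 2}
We use Sard's lemma in its algebraic form (\cite{Ha}, Cor.~III.10.7):
{\it the critical values of a morphism from a smooth complex variety to $\C^n$
lie in a proper algebraic subset.}

For $f$ of the form (\ref{form}), write $\tb=(t_1,\dots,t_{k_I})$ and
$$
r_i(\z,\tb)=\Res_{t_i}\omega_f\quad(1\leq i\leq k_I),\qquad
s_j(\z,\tb)=\Res_{z_j}\omega_f\quad(j\in I).
$$
These are rational functions of $(\z,\tb)$, regular where the coordinates are
pairwise distinct.

\begin{cor}\label{c1}
For generic $\z$, every Stieltjes polynomial, written as in {\rm(\ref{form})},
has the following properties:

{\rm (a)} $s_j\neq0$ for all $j\in I$;

{\rm (b)} the square matrix $(\partial r_i/\partial t_l)$ is invertible.
\end{cor}

\begin{pf}
There are finitely many $I$, so fix one with $k_I\geq0$. Proposition~\ref{p3}
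applies to $\omega_f$: its exponents are $m_j$ for $j\notin I$, $-m_j-2$ for
$j\in I$, and $-2$ at each $t_i$, and their sum is $M-2k=d-k-1\geq0$. Hence
$Y=\{(\z,\tb): r_i=0\text{ for all }i\}$ is smooth of dimension $n$, and each
$Y\cap\{s_j=0\}$ has dimension $n-1$, unless these sets are empty. A generic
$\z$ lies outside the projections of the latter sets to $\C^n$, which gives (a).
It is also a regular value of the projection $Y\to\C^n$. The kernel of the
differential of this projection is the kernel of $(\partial r_i/\partial t_l)$,
which gives (b).
\end{pf}

By (a) and Proposition~\ref{p1}, for generic $\z$ a Stieltjes polynomial $f$ has
all residues of $\omega_f$ equal to zero exactly when $I=\emptyset$ in
(\ref{form}). This is Step~2.

\section{The number of Stieltjes polynomials}\label{S4}

We use B\'ezout's theorem in the following form (\cite{Sf}, Ch.~IV, Sec.~2.1):
{\it if all solutions of a system of $a+b$ bilinear equations on
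$\p^a\times\p^b$ are simple, then there are exactly $\binom{a+b}b$ of them.}
A solution is {\it simple} if the Jacobian of the system in an affine chart is
invertible there.

Both sides of (\ref{count}) vanish if $k_I<0$, so let $k_I\geq0$.

\subsection{A bilinear system}
Let $\Poly_l$ be the space of polynomials of degree at most $l$, with
$\Poly_{-1}=0$. Define
$$
Df=Ff''+Gf'+kd\,x^{n-2}f=FW\cdot(f'/W)'+kd\,x^{n-2}f .
$$
If $f$ is monic of degree $l$, then $\deg Df\leq l+n-2$, and the coefficient of
$x^{l+n-2}$ in $Df$ is
\begin{equation}\label{lead}
l(l-1)-Ml+kd=(l-k)(l-d).
\end{equation}
Thus $D$ maps $\Poly_k$ to $\Poly_{k+n-3}$. It also preserves divisibility by
$P_I$: if $P_I$ divides $f$, then $f'/W$ is regular at $z_j$ for $j\in I$, and
$P_I$ divides $FW$. Consider the equation
\begin{equation}\label{bil}
c\,Df+hf=0,\qquad f\in P_I\cdot\Poly_{k_I},\quad (c,h)\in\C\oplus\Poly_{n-3}.
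\end{equation}
Its left side lies in $P_I\cdot\Poly_{k_I+n-3}$. So (\ref{bil}) is a system of
$k_I+n-2$ bilinear equations on $\p^{k_I}\times\p^{n-2}$.

At any solution $c\neq0$, since otherwise $hf=0$. Then $\deg f=k$, since
(\ref{lead}) is nonzero for $l<k$. Normalizing $c=1$ and $f$ monic, we get
$f\in\St_I$. Conversely, for $f\in\St_I$ the quotient $h=-Df/f$ is a polynomial
in $\Poly_{n-3}$. Hence the solutions of (\ref{bil}) are in bijection with
$\St_I$.

\subsection{The proof of {\rm(\ref{count})}}
By B\'ezout's theorem, it remains to prove the following.

\begin{prop}\label{p4}
If $\z$ is as in Corollary~{\rm\ref{c1}}, then all solutions of
{\rm(\ref{bil})} are simple.
\end{prop}

\begin{pf}
Work in the chart where $c=1$ and $f$ is monic of degree $k$. Let $(f,h)$ be a
solution, and write $f=P_J\prod_i(x-t_i)$ as in (\ref{form}); here $J\supset I$.
A vector $(\varphi,\eta)$ in the kernel of the Jacobian satisfies
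$\deg\varphi<k$ and $D\varphi+h\varphi+\eta f=0$. It is enough to show that
$\varphi=0$, for then $\eta=0$.

Put $f_\varepsilon=f+\varepsilon\varphi$, $u=\varphi/f$ and $\omega=\omega_f$,
and let a dot denote $d/d\varepsilon$ at $\varepsilon=0$. Differentiating
$Q_{f_\varepsilon}$ gives
$$
\dot Q=\frac{D\varphi+h\varphi}{Ff}
=u''+\Big(\frac{2f'}f-\frac{W'}W\Big)u',
$$
that is,
\begin{equation}\label{var}
\dot Q=-\eta/F=\omega\cdot(u'/\omega)' .
\end{equation}

Let $j\in J$. At $z_j$ the function $\omega$ has a pole of order $m_j+2$, so
$(u'/\omega)'=O\big((x-z_j)^{m_j+1}\big)$ by (\ref{var}). Integrating, we find a
constant $C$ such that $u'-C\omega$ is regular at $z_j$. The residue of $u'$ at
$z_j$ is zero, while that of $\omega$ is nonzero by (a). Hence $C=0$, and $u$ is
regular at $z_j$.

Thus $P_J$ divides $\varphi$. Since the $t_i$ are simple roots, for small
$\varepsilon$ we have $f_\varepsilon=P_J\prod_i(x-t_i(\varepsilon))$ with
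holomorphic $t_i(\varepsilon)$. The residue of $Q_{f_\varepsilon}$ at
$t_i(\varepsilon)$ is an integral over a fixed small circle around $t_i$. It
vanishes at $\varepsilon=0$, and so does its derivative, because
$\dot Q=-\eta/F$ is regular at $t_i$. By (\ref{res}),
$r_i(\z,\tb(\varepsilon))=O(\varepsilon^2)$ for all $i$. Now (b) gives
$\dot\tb=0$, and so $\varphi=0$.
\end{pf}

This completes Step~3 and the proof of the theorem.

\section{Comments}\label{S5}

\subsection{An example}
Let $d=3$, $n=4$ and $\m=(1,1,1,1)$, so that $k=2$. For generic $\z$ there are
$\binom42=6$ Stieltjes polynomials. Four of them are the squares $(x-z_j)^2$,
and the other two are the denominators of the two classes. For $f=(x-z_1)^2$ the
residue of $\omega_f$ at $z_1$ is $3z_1-z_2-z_3-z_4$. When it vanishes, $f$ is
the denominator of a class. So the last assertion of the theorem also needs $\z$
to be generic.

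\subsection{Representations of $sl_2$ and the range of $M$}\label{s52}
The right side of (\ref{sieve}) is the coefficient $c_k$ of $\tau^k$ in
$$
(1-\tau)^{1-n}\prod_{j=1}^n(1-\tau^{m_j+1})
=(1-\tau)\prod_{j=1}^n(1+\tau+\dots+\tau^{m_j}).
$$
Let $L_m$ be the irreducible $sl_2$-module of highest weight $m$. Then $c_k$ is
the difference of the dimensions of the weight spaces of weights $M-2k$ and
$M-2k+2$ in $L_{m_1}\otimes\dots\otimes L_{m_n}$. For $M\leq2d-2$ this is the
multiplicity of $L_{2d-2-M}$ in the product, which is the interpretation given
in \cite{SV,S}.

For $M>2d-2$ there are no classes. The coefficients satisfy $c_k=-c_{M+1-k}$, so
(\ref{main}) remains true for $M=2d-1$. For $M\geq2d$ its right side equals
$-\sharp(k,n;\m)$, which need not vanish, contrary to a remark in \cite{S}.
For instance, $d=2$ and $\m=(1,1,1,1)$ give $-2$.

\subsection{Sources of the argument}\label{s53}
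Section~\ref{S2} is a form of the classical correspondence of Heine and
Stieltjes (\cite{Sz}, Ch.~6.8); its link with rational functions is in
\cite{SV,S,EG}. The use of B\'ezout's theorem to count Stieltjes polynomials
goes back to Heine. Shapiro \cite{Sh} gives the count with multiplicities under
a nonresonance condition, which here is the nonvanishing of (\ref{lead}) for
$l<k$; see also \cite{MS}. For $I=\emptyset$, the equations (\ref{bil}) are
studied in \cite{MTV}.

Proposition~\ref{p3} is a genus zero case of the known fact that the residue map
on a stratum of meromorphic differentials is a submersion, see \cite{Sa}. Our
proof is the infinitesimal version of the usual argument with period
coordinates. A dimension count for branched covers which gives the conclusion of
Step~2 appears in \cite{O2}, Sec.~3.

The idea of starting from Heine's number $\binom{k+n-2}{n-2}$ and subtracting
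degenerate solutions is due to Scherbak and Varchenko \cite{SV}. They perturb
the exponents $m_j$, use blow-ups to follow the solutions whose roots run into
the points $z_j$, and combine this with the lower bound of \cite{RV}. Here the
exponents stay fixed and the degenerate solutions are kept as polynomials. The
step that appears to be new is Proposition~\ref{p4}: the nonzero residue which
prevents such a polynomial from being a denominator also makes it a simple
solution. This is why every term of (\ref{main}) is an exact count and no
separate lower bound is needed.

\end{document}
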